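# A short proof of the Foss–Miyazawa tail asymptotics for branching processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foss and Miyazawa found the tail asymptotics of the solution of $X\overset{d}{=}A+B_1+\dots+B_X$ for long-tailed, dominatedly varying inputs. Their proof rests on the theory of maxima of heavy-tailed random walks and treats five cases. We give one short argument for all the cases, using only Chebyshev's inequality, Fatou's lemma and dominated convergence. The new step is to bound the difficult error term by a small multiple of the tail of $X$ itself, and then to absorb it. The argument also needs weaker hypotheses.

## 1. The theorem and its background

### Setting

Let $A,B,B_1,B_2,\dots$ be independent non-negative integer-valued random variables, with each $B_i$ distributed as $B$. Put $S_n=B_1+\dots+B_n$ and $S_0=0$. Assume that
$$
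a=\mathbb EA\in(0,\infty],\qquad b=\mathbb EB\in(0,1),\qquad \mathbb E\log(1+A)<\infty .
$$
Let $X$ be a non-negative integer-valued random variable, independent of these, such that
$$
X\overset{d}{=}Y:=A+S_X. \tag{1}
$$
Its law is the stationary law of a subcritical branching process with immigration. Existence and uniqueness are classical [9, 13]. We use nothing about $X$ except (1).

Write $F(x)=\mathbb P(X>x)$, $\bar A(x)=\mathbb P(A>x)$ and $\bar B(x)=\mathbb P(B>x)$. Unspecified limits are taken as $x\to\infty$. The symbols $\wedge$ and $\vee$ denote minimum and maximum.

Let $G$ be a reference distribution with tail $g(x)=1-G(x)>0$, and assume that
$$
\bar A(x)/g(x)\to c_1,\qquad \bar B(x)/g(x)\to c_2,\qquad c_1,c_2\in[0,\infty),\quad c_1+c_2>0. \tag{2}
$$
If $c_2>0$, then $\bar A=O(\bar B)$, so $a<\infty$. With the convention $\infty\cdot0=0$, define
$$
\kappa=c_1+\frac{ac_2}{1-b}\in(0,\infty),\qquad m(x)=\mathbb E[A\wedge x],\qquad T_d(x)=\sum_{k\ge0}g(d^kx)\quad(d>1,\ x>0).
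$$
The series converges because $g(x)=O(\mathbb P(A+B>x))$ and $\mathbb E\log(1+A+B)<\infty$.

We use four standard classes of distributions.

- $G\in\mathcal L$ if $g(x+s)\sim g(x)$ for every real $s$.
- $G\in\mathcal D$ if $g(\varepsilon x)=O(g(x))$ for every $\varepsilon\in(0,1)$.
- $G\in\mathcal{ERV}$ if there are $\alpha,\beta>0$ such that
$$
y^{-\beta}\le\liminf\frac{g(yx)}{g(x)}\le\limsup\frac{g(yx)}{g(x)}\le y^{-\alpha}\qquad\text{for all }y\ge1. \tag{3}
$$
- $G\in\mathcal{RV}$ with parameter $\alpha>0$ if (3) holds with $\beta=\alpha$.

**Theorem.**

**(a)** *For every $d>1/b$, we have $\liminf F(x)/T_d(x)\ge\kappa$.*

*For the remaining statements, assume that*
$$
a<\infty\qquad\text{or}\qquad m(x)\bar B(x)=o(g(x)). \tag{H}
$$

**(b)** *If $G\in\mathcal L\cap\mathcal D$ and $1<d<1/b$, then $\limsup F(x)/T_d(x)\le\kappa$.*

**(c)** *If $G\in\mathcal L\cap\mathcal D$ and*
$$
\lim_{d\uparrow1/b}\limsup_{x\to\infty}\frac{T_d(x)}{T_{1/b}(x)}=\lim_{d\downarrow1/b}\liminf_{x\to\infty}\frac{T_d(x)}{T_{1/b}(x)}=1, \tag{4}
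$$
*then $F(x)\sim\kappa\,T_{1/b}(x)$.*

**(d)** *If $G\in\mathcal{ERV}$, then the hypotheses of (c) hold and the law of $X$ is in $\mathcal{ERV}$. If $G\in\mathcal{RV}$ with parameter $\alpha$, then so is the law of $X$, and*
$$
F(x)\sim\frac{\kappa}{1-b^\alpha}\,g(x).
$$

### Previous results

Basrak, Kulik and Palmowski [2] treated regularly varying tails with $\alpha<2$ under additional conditions, by expanding $X$ as an infinite series. Further results for regularly varying tails, in this and related models, appear in [1, 10, 12].

The general result is due to Foss and Miyazawa [6], whose arXiv numbering we follow. Their main result, Theorem 2.1, is the theorem above for $a<\infty$, with the extra assumptions that $\mathbb P(A=0)>0$ and, in (a), that $G$ is strong subexponential. Their Theorem 2.2 gives the asymptotics in (c) and (d) for $a=\infty$ under either of two conditions. Each of these implies (H), as we check in Section 3.

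To my knowledge, theirs is the only previous proof in this generality. Its key input is the Foss–Zachary theorem [7] on the maximum of a strong subexponential random walk over a random time interval. One could instead use the uniform bounds of Denisov, Foss and Korshunov [3], but these too are derived from asymptotics for random-walk maxima.

### What is new

The contribution is the proof in Section 2. It uses no result about random walks or subexponential distributions, and no lemma from [6].

| Step | In [6] | Here |
|---|---|---|
| Mean of $X$ | Monotone Markov chain and uniqueness | The inequality (5) |
| Leading constant | Subexponential convolution asymptotics and an auxiliary cutoff for $X$ | Fatou's lemma and dominated convergence |
| Upper error, $a<\infty$ | Foss–Zachary theorem | Chebyshev estimate (6) and equation (1) |
| Upper error, $a=\infty$ | A variance bound, or the Pakes–Veraverbeke theorem [5, Theorem 5.2] | The same argument |
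| Lower error | Chernoff bound | The same estimate (6) |
| $c_1=0$ or $c_2=0$ | Separate cases | No distinction |

The main point is inequality (9) below. If $Y$ exceeds $x$ without a big summand and without a large value of $X$, then its partial sums first cross $\varepsilon x$ and afterwards violate the law of large numbers. By (1), the probability of crossing $\varepsilon x$ is just $F(\varepsilon x)$. We therefore never have to estimate it in terms of $A$ and $B$.

As by-products, (a) holds with no regularity assumption on $G$, and the two infinite-mean conditions of [6] are replaced by the single weaker condition (H).

Three ingredients are borrowed. Splitting at $X=dx$ and telescoping along $x,dx,d^2x,\dots$ come from [6]. Cutting a sum at a first passage time is the device behind the Hoffmann-Jørgensen inequality [11]. Summing truncated variances along a geometric sequence is familiar from Etemadi's proof of the strong law [4].

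## 2. Proof of the theorem

### 2.1. Two elementary estimates

**The truncated mean.** Since $\mathbb E[S_n\wedge x]\le(bn)\wedge x$, equation (1) gives
$$
\mathbb E[X\wedge x]=\mathbb E[Y\wedge x]\le m(x)+\mathbb E[(bX)\wedge x].
$$
The difference $X\wedge x-(bX)\wedge x$ is non-negative, and it equals $(1-b)X$ when $X\le x$. Hence
$$
(1-b)\,\mathbb E[X;X\le x]\le m(x). \tag{5}
$$
If $a<\infty$, this shows that $\mathbb EX<\infty$, and then (1) gives $\mathbb EX=a/(1-b)$. If $a=\infty$, then $c_2=0$. In both cases $\kappa=\mathbb E[c_1+c_2X]$.

**A summable weak law.** For fixed $d>1$ and $\varepsilon>0$, put
$$
U_x=\sum_{1\le i\le dx}B_i\mathbf 1\{B_i\le x\},\qquad \delta(x)=\mathbb P(|U_x-bdx|\ge\varepsilon x).
$$
Since $\mathbb EU_x\sim bdx$, Chebyshev's inequality gives, for large $x$,
$$
\delta(x)\le\frac{\operatorname{Var}U_x}{(\varepsilon x/2)^2}\le\frac{4d}{\varepsilon^2}\cdot\frac{\mathbb E[B^2;B\le x]}{x}.
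$$
The geometric series $\sum_{k\ge0}\mathbf 1\{B\le d^kx\}/(d^kx)$ has first non-zero term at most $1/(B\vee x)$. Therefore
$$
\Delta(x):=\sum_{k\ge0}\delta(d^kx)\le\frac{4d^2}{\varepsilon^2(d-1)}\,\mathbb E\frac{B^2}{B\vee x}\longrightarrow0, \tag{6}
$$
by dominated convergence with dominating variable $B$.

### 2.2. The lower bound (a)

Let $d>1/b$ and take $\varepsilon=bd-1$. On $\{X>dx\}$ we have $Y\ge U_x$. The variable $U_x$ is independent of $X$, and $\mathbb P(U_x\le x)\le\delta(x)$. Thus
$$
\mathbb P(Y>x,\ X>dx)\ge(1-\delta(x))F(dx)\ge F(dx)-\delta(x)F(x).
$$
Also, $Y>x$ whenever one of its summands exceeds $x$. Hence
$$
\mathbb P(Y>x,\ X\le dx)\ge\mathbb E\big[1-(1-\bar A(x))(1-\bar B(x))^X;\ X\le dx\big]\ge(\kappa-o(1))g(x).
$$
The last step is Fatou's lemma: by (2), the integrand divided by $g(x)$ tends to $c_1+c_2X$. Adding the two bounds gives
$$
F(x)-F(dx)\ge(\kappa-o(1))g(x)-\delta(x)F(x).
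$$
Sum this over the points $x,dx,d^2x,\dots$. Since $F$ decreases to zero, we get
$$
F(x)\ge(\kappa-o(1))T_d(x)-\Delta(x)F(x).
$$
By (6), this proves (a).

### 2.3. The upper bound (b)

Let $1<d<1/b$ and take $\varepsilon=(1-bd)/3$. Call one of the summands $A,B_1,\dots,B_X$ *big* if it exceeds $\varepsilon x$. Split the event $\{Y>x,\ X\le dx\}$ in two. Let $p_1(x)$ be the probability of the part where some summand is big, and $p_0(x)$ that of the part where none is. Then
$$
F(x)-F(dx)\le p_1(x)+p_0(x). \tag{7}
$$

**Step 1: some summand is big.** Put $Z_x=(\varepsilon x)\vee(x-Y)$. On $\{X\ge i\}$, condition on $X$ and on all summands other than $B_i$. This determines $Y-B_i$, and the conditional probability of $\{B_i>\varepsilon x,\ Y>x\}$ is
$$
\bar B\big((\varepsilon x)\vee(x-(Y-B_i))\big)\le\bar B(Z_x).
$$
The same reasoning applies to $A$. The union bound now gives
$$
p_1(x)\le\mathbb E\bar A(Z_x)+\mathbb E[X\bar B(Z_x);\ X\le dx].
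$$

For each outcome, $Z_x=x-Y$ once $x$ is large. So (2) and $G\in\mathcal L$ give
$$
\bar A(Z_x)/g(x)\to c_1,\qquad \bar B(Z_x)/g(x)\to c_2
$$
pointwise. Both ratios are bounded by a non-random constant for large $x$, because $Z_x\ge\varepsilon x$ and $G\in\mathcal D$. By dominated convergence, the first expectation is $(c_1+o(1))g(x)$. If $a<\infty$, the second is likewise $(c_2\mathbb EX+o(1))g(x)$.

If $a=\infty$, use (5), the inequality $m(dx)\le(d/\varepsilon)m(\varepsilon x)$, and (H). They bound the second expectation by
$$
\frac{d}{\varepsilon(1-b)}\,m(\varepsilon x)\bar B(\varepsilon x)=o(g(\varepsilon x))=o(g(x)).
$$
In either case,
$$
p_1(x)\le(\kappa+o(1))g(x). \tag{8}
$$

**Step 2: no summand is big.** The events
$$
E_k=\{k\le X,\ \ A+S_{k-1}\le\varepsilon x<A+S_k\},\qquad k\ge1,
$$
are disjoint and contained in $\{Y>\varepsilon x\}$.

Suppose that $Y>x$, that $X\le dx$, and that no summand is big. Then some $E_k$ occurs, and $A+S_k\le2\varepsilon x$ for this $k$. So
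$$
B_{k+1}+\dots+B_X>(1-2\varepsilon)x=(bd+\varepsilon)x.
$$
This sum has at most $dx$ terms, each at most $x$. Hence
$$
\sum_{1\le i\le dx}B_{k+i}\mathbf 1\{B_{k+i}\le x\}>(bd+\varepsilon)x.
$$
For each fixed $k$, the last sum is distributed as $U_x$. It is independent of $E_k$, which depends only on $X,A,B_1,\dots,B_k$. Summing over $k$ and using (1), we obtain
$$
p_0(x)\le\delta(x)\sum_{k\ge1}\mathbb P(E_k)\le\delta(x)\,\mathbb P(Y>\varepsilon x)=\delta(x)F(\varepsilon x). \tag{9}
$$

**Step 3: absorbing the error.** Insert (8) and (9) into (7), and sum over the points $x,dx,d^2x,\dots$. Since $F$ decreases to zero,
$$
F(x)\le(\kappa+o(1))T_d(x)+\Delta(x)F(\varepsilon x).
$$
The bound $g(\varepsilon x)=O(g(x))$ sums to $T_d(\varepsilon x)=O(T_d(x))$. By (6), the ratio $r=F/T_d$ therefore satisfies
$$
r(x)\le\kappa+o(1)+o(1)\,r(\varepsilon x). \tag{10}
$$

Choose $x_0$ such that $r(x)\le\kappa+1+\frac12r(\varepsilon x)$ for $x>x_0$. Put $M=\max\{1/g(x_0),\,2\kappa+2\}$. Then $r\le M$ on $(0,x_0]$, because $T_d\ge g$. By induction, $r\le M$ on $(0,\varepsilon^{-j}x_0]$ for every $j\ge0$. Thus $r$ is bounded, and (10) gives $\limsup r(x)\le\kappa$. This proves (b).

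### 2.4. The exact asymptotics (c) and (d)

For (c), let $d\downarrow1/b$ in (a) and $d\uparrow1/b$ in (b), and apply (4).

For (d), assume (3). Its left inequality gives $G\in\mathcal D$. It also gives $G\in\mathcal L$: for $s>0$ and $y>1$ we eventually have $g(x)\ge g(x+s)\ge g(yx)$, and $y$ may be taken arbitrarily close to $1$.

To verify (4), fix $1<c<c'$. For large $x$ we have $g(cx)\le c^{-\alpha/2}g(x)$. Iterating gives
$$
g(c^kx)/g(x)\le c^{-k\alpha/2}\qquad\text{for all }k\ge0. \tag{11}
$$
This summable bound lets us take upper limits term by term:
$$
\begin{aligned}
\limsup\frac{T_c(x)-T_{c'}(x)}{g(x)}
&=\limsup\sum_{k\ge0}\frac{g(c^kx)}{g(x)}\left(1-\frac{g((c')^kx)}{g(c^kx)}\right)\\
&\le\sum_{k\ge0}c^{-k\alpha}\big(1-(c/c')^{k\beta}\big)
=\frac1{1-c^{-\alpha}}-\frac1{1-c^{-\alpha}(c/c')^\beta}.
\end{aligned}
$$
The last expression tends to $0$ as $c,c'\to1/b$. Since $T_c\ge T_{c'}$ and $T_{1/b}\ge g$, taking first $c'=1/b$ and then $c=1/b$ proves (4). Hence $F\sim\kappa T_{1/b}$.

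An inequality $g(yx)\le\theta g(x)$, or its reverse, that holds for all large $x$ passes to $T_{1/b}$ by summation. So $T_{1/b}$ satisfies (3), and hence so does $F$.

Finally, if $\beta=\alpha$, then (11) and dominated convergence give
$$
T_{1/b}(x)/g(x)\to\sum_{k\ge0}b^{k\alpha}=\frac1{1-b^\alpha}.
$$
This completes the proof. $\qquad\blacksquare$

## 3. The infinite-mean hypotheses

Theorem 2.2 of [6] assumes $a=\infty$, $G\in\mathcal L\cap\mathcal D$, and one of the following conditions.

- **(I)** $\mathbb EB^2<\infty$ and $\liminf xg(x)>0$.
- **(II)** The integrated tail distribution of $B$ is subexponential, and $\int_x^\infty\bar B(u)\,du=O(g(x))$.

Under (I), we have $x\bar B(x)\le\mathbb EB^2/x=O(g(x))$. Under (II), we have
$$
x\bar B(x)\le2\int_{x/2}^\infty\bar B(u)\,du=O(g(x/2))=O(g(x)).
$$
Dominated convergence gives $m(x)=o(x)$, so either condition implies (H). Our theorem thus contains Theorem 2.2 of [6] as well as Theorem 2.1. The subexponentiality in (II) is not needed.

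Condition (H) is strictly weaker than these conditions. Consider the boundary example left open in Section 5 of [6], in which
$$
\bar A(x)\sim\frac1x,\qquad \bar B(x)\sim\frac1{x(\log x)^{1+\eta}},\qquad\eta>0.
$$
Take $g=\bar A$. Both (I) and (II) fail. However, $m(x)\sim\log x$, so (H) holds, and part (d) gives
$$
\mathbb P(X>x)\sim\frac1{(1-b)x}.
$$
I recall that a 2025 preprint of Y. Zhao treats this example, although I cannot supply a reference. I claim no priority for the example.

The theorem also applies to feedback queues with permanent customers, where equation (1) arises; see [6, Section 2] and [8].
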